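\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{\LARGE{Doubling test-spaces for classes of Banach spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $\{X_m\}_{m=1}^\infty$ be
finite-dimensional Banach spaces of unbounded dimensions. We
construct a graph $H$ of maximum degree $3$, doubling with an
absolute constant, for which the following two properties of a
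superreflexive space $Y$ are equivalent:
\begin{itemize}
\item The spaces $X_m$ embed into $Y$ uniformly isomorphically.
\item The graph $H$ embeds into $Y$ bilipschitzly.
\end{itemize}
The equivalence can be achieved for all Banach spaces $Y$ if the
doubling constant of $H$ is allowed to grow with the scale, however
slowly. It can be achieved for all $Y$ with a doubling $H$ if and
only if the $X_m$ are uniformly Euclidean. To prove the last
statement we show that every doubling metric space has a
bilipschitz embedding into a Banach space of type $2$, and also
into a Banach space of cotype $2$.
\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} Primary:
46B85; Secondary: 05C12, 30L05, 46B07

\section{Introduction}

Many classes of Banach spaces can be described by naming metric
spaces which do not embed into their members. Such descriptions
are known for superreflexivity \cite{Bou86,JS09}, for nontrivial
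type \cite{BMW86}, and for finite cotype \cite{MN08}. We study how
small the forbidden metric spaces can be when the class is defined
by excluding finite-dimensional subspaces.

All Banach spaces are real, and graphs carry their shortest path
metrics. Throughout the paper $\{X_m\}_{m=1}^\infty$ is a sequence
of finite-dimensional Banach spaces with $\sup_m\dim X_m=\infty$.
(For bounded dimensions, condition (1) below is merely a lower
bound on $\dim Y$.) A family of embeddings is {\it uniform} if the
distortions of its members have a common bound.

\begin{definition}\label{D:Test} Metric spaces $\{T_\alpha\}$ are
{\it test-spaces for} $\{X_m\}$ if for every Banach space $Y$ the
following are equivalent:
\begin{enumerate}
\item[(1)] The spaces $X_m$ have uniform linear embeddings into $Y$.
\item[(2)] The spaces $T_\alpha$ have uniform bilipschitz
embeddings into $Y$.
\end{enumerate}
\end{definition}

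Our starting point is a theorem of Ostrovskii.

\begin{theorem}[\cite{Ost11}]\label{T:Ost} Every sequence $\{X_m\}$
has a sequence of test-spaces which are finite connected
unweighted graphs of maximum degree $3$.
\end{theorem}

Later Ostrovskii simplified the proof and showed that one infinite
graph of maximum degree $3$ suffices, first for increasing
sequences \cite{Ost13}, and then in general
\cite[Proposition 5.1]{Ost14}.

A bound on degrees controls a graph at the smallest scale only.
The corresponding restriction at all scales is the doubling
condition.

\begin{definition} For a metric space $D$ and $r>0$, let
$\kappa_D(r)$ be the least number $K$ such that every subset of
$D$ of diameter $\le r$ is a union of $K$ sets of diameter
$\le r/2$. We call $D$ {\it $K$-doubling} if $\kappa_D(r)\le K$ for
all $r$, and {\it doubling} if this holds for some $K$.
\end{definition}

This agrees with the usual definition by balls up to a change of
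$K$. The condition passes to subsets and, with a controlled change
of $K$, to finite products and bilipschitz images.

Doubling test-spaces are known in some cases. The Laakso graphs
characterize superreflexivity \cite{JS09}. The recent negative
solution \cite{OAI26} of the Lang--Plaut problem \cite{LP01}
provides a doubling subset of $\ell_2$ which embeds into no
finite-dimensional space. By Dvoretzky's theorem and compactness,
its finite subsets are test-spaces for $\{\ell_2^m\}$. In
contrast, the graphs of \cite{Ost11} contain uniformly bilipschitz
copies of fine nets in the balls of all $X_m$, so they are never
uniformly doubling.

\begin{problem}\label{P:Main}
{\bf (a)} How slowly can $\kappa_H$ grow if $H$ is a graph of
maximum degree $3$ which is a test-space for $\{X_m\}$?
\smallskip

\noindent{\bf (b)} When can $H$ be doubling?
\end{problem}

We solve both parts.

\begin{itemize}
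\item[{\bf (i)}] For every $\{X_m\}$, the growth of $\kappa_H$ can
be arbitrarily slow (Theorem \ref{T:Slow}).

\item[{\bf (ii)}] For every $\{X_m\}$, there is a graph $H$ of
maximum degree $3$, doubling with an absolute constant, for which
(1) and (2) are equivalent for all superreflexive $Y$ (Theorem
\ref{T:Super}).

\item[{\bf (iii)}] Uniformly doubling test-spaces for $\{X_m\}$,
graphs or not, exist if and only if the $X_m$ are uniformly
isomorphic to Euclidean spaces (Theorem \ref{T:Eucl}).
\end{itemize}

Thus, outside the Euclidean case, the growth in (i) cannot be
removed and superreflexivity in (ii) cannot be dropped.

Statement (i) follows quickly from Theorem \ref{T:Ost}; the
substance of the paper is in (ii) and (iii). The proof of (ii)
adapts the construction of \cite{OAI26}. The proof of (iii) rests
on an embedding theorem: {\it every doubling metric space embeds
bilipschitzly into a space of type $2$, and into a space of cotype
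$2$} (Corollary \ref{C:Type}). By \cite{MN08}, it follows that all
doubling spaces have metric cotype $2$, which answers a question
recorded in \cite{Nao12}. Embeddings of this kind were known for
particular spaces, such as the Laakso graphs \cite{JS09}. They were
also known after passing to a snowflake of the metric: into
Euclidean spaces for doubling metrics \cite{Ass83}, and into spaces
of finite cotype for arbitrary metrics \cite{CL26}.
\medskip

We refer to \cite{BL00,DJT95} for background, and use the
following known facts.

\begin{itemize}
\item[(F1)] If $X$ is a finite-dimensional subspace of an
infinite-dimensional space $Y$, then every $X\oplus_1\ell_2^n$
embeds linearly into $Y$ with distortion bounded by an absolute
constant. (Apply Dvoretzky's theorem in the common kernel of
finitely many functionals which $2$-norm $X$.)

\item[(F2)] If all finite subsets of a finite-dimensional space $X$
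embed into $Y$ with distortion $\le C$, then $X$ embeds linearly
into $Y$ with distortion $\le 2C$ (\cite{Rib76,HM82}; see
\cite[Chapter 7]{BL00}).

\item[(F3)] If all balls of a metric space are finite, and its
finite subsets embed uniformly into a Banach space $Y$, then it
embeds bilipschitzly into $Y$ \cite{Ost12}.

\item[(F4)] Let $D_1\subset D_2\subset\dots$ have dense union in
$D$. If each $D_n$ embeds into $Y_n$ with distortion $\le C$, then
$D$ embeds into an ultraproduct of the $Y_n$ with distortion
$\le C$. Finite subsets of an ultrapower of $Y$ embed into $Y$ with
distortion arbitrarily close to $1$.
\end{itemize}

\section{Test-spaces with slowly growing doubling functions}

\begin{theorem}\label{T:Slow} Let $\omega(r)\to\infty$ as
$r\to\infty$. Every sequence $\{X_m\}$ has a test-space $H$ which
is a connected unweighted graph of maximum degree $3$ and satisfies
$\kappa_H(r)\le\max\{52,\omega(r)\}$ for all $r>0$.
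\end{theorem}

We need two lemmas, which are used again in Section \ref{S:Super}.
They are variants of the thickening lemma of \cite{Ost13} and of
\cite[Proposition 5.1]{Ost14}, respectively.

Let $G$ be a finite connected graph with positive edge lengths.
Its {\it thickening} $TG$ is the length space in which each edge is
an interval of the given length. If the lengths are integers,
subdivision into unit edges produces an unweighted graph which lies
isometrically in $TG$ and contains $V(G)$. We record that
\begin{equation}\label{E:Edge}
\text{a subset of one edge of diameter $\le r$ is covered by $8$
arcs of length $\le r/2$.}
\end{equation}
Indeed, fix a point of the subset. Every other point is within
$r$, along the edge, of this point or of an end of the edge.

\begin{lemma}\label{L:Thick} If $V(G)$ embeds into a normed space
$X$ with distortion $\le C$, then $TG$ embeds into some
$X\oplus_1\ell_2^n$ with distortion $\le 9C$.
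\end{lemma}

\begin{proof} Let $d(u,v)\le\|f(u)-f(v)\|\le Cd(u,v)$ on $V=V(G)$,
and extend $f$ affinely to the edges. The extension is
$C$-Lipschitz. Assign mutually orthogonal planes in $\ell_2^n$ to
the edges. Let $h$ wrap each edge, by arc length, once around a
circle in its plane, sending both ends to $0$. Then $h$ is
$1$-Lipschitz.

For $x,y\in TG$ put $d=d(x,y)$ and $s=d(x,V)+d(y,V)$. A chord of a
circle is at least half as long as the shorter arc joining its
ends. If $x,y$ lie on one edge, one of the arcs joining $h(x)$ and
$h(y)$ has length $\ge d$ and the other has length $\ge s$.
Otherwise $h(x)$ and $h(y)$ are orthogonal, and one of them has
norm $\ge s/4$. In both cases
$\|h(x)-h(y)\|\ge\frac14\min\{d,s\}$. Passing to the nearest
vertices gives $\|f(x)-f(y)\|\ge d-2Cs$. Hence $(f,8Ch)$ is
$9C$-Lipschitz and does not decrease distances.
\end{proof}

\begin{lemma}\label{L:Join} Let $G_1,G_2,\dots$ be finite connected
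unweighted graphs with degrees $\le3$, each having a vertex $o_n$
of degree $\le2$. There is a connected unweighted graph $H$ of
maximum degree $3$ which contains all $G_n$ isometrically,
satisfies $\kappa_H(r)\le4+4\sup_n\kappa_{G_n}(r)$, and embeds
bilipschitzly into each infinite-dimensional Banach space into
which the $G_n$ embed uniformly.
\end{lemma}

\begin{proof} Put $d_n=1+\diam G_n$ and choose positive integers
$s_n$ with $s_{n+1}-s_n\ge d_n+d_{n+1}$. Take the ray with vertices
$0,1,2,\dots$ and join $o_n$ to $s_n$ by an edge.

Let $A\subset H$ have diameter $\le r$. Its projection to the ray
lies in an interval of length $r$. Cutting this interval into four
equal parts, we divide the points of $A$ within $r/8$ of the ray
into four sets of diameter $\le r/2$. The other points lie in
graphs $G_n$ with $d_n>r/8$. The corresponding $s_n$ are more than
$r/4$ apart, so there are at most four such graphs. This gives the
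bound on $\kappa_H$.

Let $f_n:G_n\to Y$ be $C$-Lipschitz maps which do not decrease
distances, with $f_n(o_n)=0$. Send $x\in G_n$ to $(f_n(x),s_n,1)$
and a vertex $s$ of the ray to $(0,s,0)$ in $Y\oplus_1\ell_1^2$.
This map is $C$-Lipschitz. It decreases distances only between
different graphs $G_n$, and then by a factor of at most $2$. Now
apply (F1) and (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Slow}] Let $H_n$ be the graphs
of Theorem \ref{T:Ost}, and let $e_n\ge1$ be the number of edges of
$H_n$. Choose integers $L_n\ge2$ such that $\omega(r)\ge4+32e_n$
for all $r\ge L_n/2$. Let $G_n$ be $H_n$ with each edge subdivided
into $L_n$ edges. By \eqref{E:Edge}, $\kappa_{G_n}(r)\le8e_n$ for
all $r$. If $r<L_n/2$, a set of diameter $\le r$ lies in three arcs
of length $\le2r$, so $\kappa_{G_n}(r)\le12$. Thus the graph $H$ of
Lemma \ref{L:Join} has the required bound on $\kappa_H$.

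If the $X_m$ embed uniformly into $Y$, so do the $H_n$. By Lemma
\ref{L:Thick} and (F1), so do the $G_n$, and therefore $H$ embeds
into $Y$. The converse holds because $H$ contains a scaled copy of
every $H_n$.
\end{proof}

\section{Doubling graphs for superreflexive targets}\label{S:Super}

\begin{theorem}\label{T:Super} There is an absolute constant $K_0$
such that for every sequence $\{X_m\}$ one can find a connected
unweighted $K_0$-doubling graph $H$ of maximum degree $3$ with the
following properties.
\begin{itemize}
\item[{\bf (a)}] If the $X_m$ have uniform linear embeddings into a
Banach space $Y$, then $H$ embeds bilipschitzly into $Y$.
\item[{\bf (b)}] If $H$ embeds bilipschitzly into a superreflexive
space $Y$, then the $X_m$ have uniform linear embeddings into $Y$.
\end{itemize}
\end{theorem}

The graph $H$ cannot contain the nets of the spaces $X_m$. The
following lemma replaces them by doubling sets, from whose images
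the nets can be recovered. It is proved in Section \ref{S:Sheets}.

\begin{lemma}\label{L:Sheets} For each finite subset $M$ of a
finite-dimensional normed space $X$ there is a $76$-doubling set
$S(M)\subset\ell_\infty^2\oplus_\infty X$ such that, whenever
$S(M)$ embeds into a uniformly convex Banach space with distortion
$\le C$, the set $M$ embeds into that space with distortion
$\le2C$.
\end{lemma}

We also have to turn doubling sets into doubling graphs. The
completion of doubling metrics to doubling length spaces was
studied in \cite{GT08}. We need, in addition, control of degrees
and of embeddability.

\begin{lemma}\label{L:Complete} For every $K$ there is $K'$ with
the following property. If $S$ is a finite $K$-doubling subset of a
normed space $X$, then there is a finite connected unweighted
$K'$-doubling graph $G'$, with degrees $\le3$ and with a vertex of
degree $2$, such that $S$ embeds into $G'$ and $G'$ embeds into
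some $X\oplus_1\ell_2^n$, both with distortion $\le K'$.
\end{lemma}

\begin{proof} All unspecified bounds in this proof depend only on
$K$. Scale $S$ so that its nonzero distances exceed $2$, and fix
$k_0\ge2$ with $2^{k_0}\ge\diam S$. For $1\le k\le k_0$ let $N_k$
be a maximal subset of $S$ with mutual distances $>2^k$. In
particular, $N_1=S$. Let $G_0$ have the vertices $(z,k)$ with
$z\in N_k$; we call $k$ the level. Distinct vertices $(z,k)$ and
$(z',k')$ are adjacent when $|k-k'|\le1$ and
$\|z-z'\|\le5\cdot2^{\max\{k,k'\}}$. The degrees are bounded by
some $\Delta=\Delta(K)$.

Replace $(z,k)$ by a path whose vertices, all of level $k$, are
\[(z,2^k,i2^k)\in X\oplus_\infty\ell_\infty^2,\qquad 1\le i\le\Delta,\]
and attach the edges of $G_0$ at $(z,k)$ to distinct vertices of
this path. The new graph $G$ has degrees $\le3$. Give each of its
edges the length $2^k$, where $k$ is the larger level of its ends.

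We compare $d_G$ with the norm. Looking at single edges gives
$\|p-q\|\le\max\{5,\Delta\}\,d_G(p,q)$. For the converse let
$p\ne q$ come from $(z,k)$ and $(z',k')$, where $k\le k'$. Then
$\|p-q\|\ge2^{k'-1}$. So the least $l\ge k'$ with
$2^l\ge\|z-z'\|$ satisfies $l\le k_0$ and $2^l\le2\|p-q\|$.
Starting from each of $(z,k)$ and $(z',k')$, move up to level $l$,
passing each time to a nearest point of the next net. The first
coordinate moves by at most $2^{l+1}$, so the two final vertices
coincide or are adjacent. This walk has at most two vertices of
each level $\le l$, and it gives
\[d_G(p,q)\le2(\Delta+1)\sum_{j\le l}2^j\le8(\Delta+1)\|p-q\|.\]
Thus $V(G)$ is bilipschitz equivalent to a subset of $S\times\R^2$
containing $S\times\{(2,2)\}$. In particular, it is doubling.

Next we show that $TG$ is doubling. Let $A\subset TG$ have diameter
$\le r$. The points of $A$ within $r/8$ of $V(G)$ split into
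boundedly many sets of diameter $\le r/2$, because $V(G)$ is
doubling. The other points lie on edges of length $>r/4$. By
\eqref{E:Edge} it suffices to bound the number of such edges
meeting $A$. Unless $A$ lies in one edge, each of them has an end
within $r$ of $A$. These ends form a set of diameter $\le3r$. They
are more than $r/8$ apart, since the lengths of adjacent edges
differ by a factor of at most $2$. So their number is bounded, and
each meets at most three edges.

Let $G'$ be the subdivision of $G$ into unit edges. It embeds as
required by Lemma \ref{L:Thick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Super}, assuming Lemma
\ref{L:Sheets}] In each $X_m$ choose an increasing sequence of
finite sets with dense union. For each of these sets $M$ choose an
increasing sequence of finite subsets of $S(M)$ with dense union.
Apply Lemma \ref{L:Complete}, with $K=76$, to the countably many
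sets obtained, and join the resulting graphs by Lemma \ref{L:Join}.
We get a graph $H$ whose doubling constant has an absolute bound.
Each of the finite graphs embeds into some $X_m\oplus_1\ell_2^n$
with an absolute bound on distortion. So (a) follows from (F1) and
Lemma \ref{L:Join}.

For (b), we may renorm $Y$ to be uniformly convex \cite{Enf72}. Its
ultrapowers are then uniformly convex too. All chosen finite
subsets of all the sets $S(M)$ embed into $Y$ with distortion at
most some $C$. By (F4) and Lemma \ref{L:Sheets}, each chosen $M$
embeds into an ultrapower of $Y$ with distortion $\le2C$, and hence
into $Y$ with distortion $\le3C$. By approximation, every finite
subset of every $X_m$ embeds into $Y$ with distortion $\le4C$. We
conclude by (F2).
\end{proof}

\section{Proof of Lemma \ref{L:Sheets}}\label{S:Sheets}

The arrangement of strips, the lexicographic maximum of
derivatives, and the use of crossings in this proof are taken from
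\cite{OAI26}. There the displacements are orthogonal, the target is
Euclidean, and the conclusion is a lower bound on its dimension.
Here the displacements are the points of $M$, the target is
uniformly convex, and we recover the whole metric of $M$.

\begin{proof} Let $M=\{a_1,\dots,a_n\}$. Translating and scaling, we
assume that $0<\|a_i\|\le1$. Put
\[a_0=0,\qquad \sigma=\min_{0\le i<j\le n}\|a_i-a_j\|,\qquad
r_k=(\sigma/12)^k.\]
For $1\le i\le n$ and $W\in\mathbb N$ consider the unions of strips
\[R_i=\{\xi\in\R^2:\xi_2\in(i-1,i)+n\Z\},\qquad
V_i^W=\{\xi\in\R^2:\xi_1/W\in(i-1,i)+n\Z\}.\]
Fix a sequence $\{W_k\}_{k\ge1}$ in which every positive integer
occurs infinitely often. Let $U_{k,i}=r_k(R_i\cup V_i^{W_k})$ and
$U_{k,0}=\R^2$. For a finitely supported sequence $w=\{w_k\}$ with
values in $\{0,\dots,n\}$ put
\[U_w=\bigcap_kU_{k,w_k},\qquad a_w=\sum_kr_ka_{w_k}.\]
The sets $U_w$ are open. We define
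$S(M)=\bigcup_wU_w\times\{a_w\}$.
\medskip

\noindent{\bf The doubling constant.} The terms with indices $>l$
contribute at most $4r_{l+1}$ to $\|a_w-a_{w'}\|$. Hence, if $w$ and
$w'$ first differ at $l$, then
$\|a_w-a_{w'}\|\ge\sigma r_l-4r_{l+1}=8r_{l+1}$.

Let $E\subset S(M)$ have diameter $\le r$, and let $k\ge0$ be the
least integer with $r_{k+1}\le r/8$. All sequences $w$ occurring in
$E$ agree at the indices $l<k$. If $k\ge1$, then $r<8r_k$, so the
projection of $E$ to the plane meets at most $9$ horizontal and $9$
vertical strips of level $k$. Thus $w_k$ takes at most $19$ values
on $E$. Once $w_k$ is fixed, or if $k=0$, the vector $a_w$ varies by
at most $4r_{k+1}\le r/2$. Dividing the projection into four parts,
we obtain at most $76$ sets of diameter $\le r/2$.
\medskip

\noindent{\bf Preliminary inequalities.} Let $Y$ be uniformly
convex, and let $f:S(M)\to Y$ satisfy
$\|p-q\|\le\|f(p)-f(q)\|\le C\|p-q\|$. For each $\ep>0$ there is
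$B(\ep)>0$ such that
\begin{equation}\label{E:UC}
\|v-u\|\le\ep+B(\ep)\bigl[\,2(\|v\|-\|u\|)_+-u^*(v-u)\,\bigr]
\end{equation}
whenever $\|u\|,\|v\|\in[1,C]$, $\|u^*\|=1$ and $u^*(u)=\|u\|$.
Indeed, the bracket equals
$\bigl|\|v\|-\|u\|\bigr|+(\|v\|-u^*(v))\ge0$. If it is small enough,
uniform convexity gives $\|v-u\|\le\ep$. Otherwise we use
$\|v-u\|\le2C$.

Since $Y$ is reflexive, each Lipschitz map $f_w(x)=f(x,a_w)$ is
Fr\'echet differentiable almost everywhere on $U_w$
\cite[Chapter 6]{BL00}. Let $\Sigma\subset[1,C]^2$ be the closure
of the set of pairs $(\|\partial_1f_w(x)\|,\|\partial_2f_w(x)\|)$,
taken over all $w$ and all points of differentiability. Let
$\alpha$ be the largest first coordinate in $\Sigma$, and let
$\beta$ be the largest number with $(\alpha,\beta)\in\Sigma$.

Put $\theta=\sigma/(12n^2)$, $c=2(C+1)$, $B_2=B(\theta/4)$ and
$\tau=\theta/(8B_2)$. On the compact set
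$\{(s,t)\in\Sigma:t\ge\beta+\tau\}$ we have $s<\alpha$. So there is
$A>0$ with
\begin{equation}\label{E:Lex}
t\le\beta+\tau+A(\alpha-s)\quad\text{for all }(s,t)\in\Sigma.
\end{equation}
Choose $W\in\mathbb N$ with $2B_2Ac/W\le\theta/4$, and write
$V_i=V_i^W$ and $B_1=B(\theta/(2W))$. Finally choose $\eta>0$ and a
positive multiple $L$ of $nW$ such that
\begin{equation}\label{E:Eta}
B_1\Bigl(2\eta+\frac cL\Bigr)\le\frac\theta{2W},\qquad
B_2\Bigl(2(1+A)\eta+\frac cL\Bigr)\le\frac\theta4.
\end{equation}

\noindent{\bf Rescaling near an almost extremal point.} Take $w$
and a point $x_0$ of differentiability of $f_w$ at which the norms
of $u_1=\partial_1f_w(x_0)$ and $u_2=\partial_2f_w(x_0)$ are within
$\eta$ of $\alpha$ and $\beta$, respectively. Let $u_1^*,u_2^*$ be
their norming functionals. Take a large $k$ with $W_k=W$ and
$w_k=0$, and a point $x_k\in r_k(nW\Z\times n\Z)$ within $nWr_k$ of
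$x_0$. Put $\Omega=(0,L)^2$. For large $k$ we have
$x_k+r_k\Omega\subset U_w$, so the formula
\[g_i(\xi)=\frac{f(x_k+r_k\xi,\,a_w+r_ka_i)-f_w(x_k)}{r_k}
-\xi_1u_1-\xi_2u_2\]
defines $g_0$ on $\Omega$, and $g_i$ on $\Omega\cap(R_i\cup V_i)$
for $i\ge1$. On the common domain of $g_i$ and $g_j$,
\begin{equation}\label{E:Cross}
\|a_i-a_j\|\le\|g_i(\xi)-g_j(\xi)\|\le C\|a_i-a_j\|.
\end{equation}
By differentiability at $x_0$, we can take $k$ so large that
$\|g_0\|\le1$ on $\Omega$. Then $\|g_i\|\le C+1$. Consequently, the
mean of $\partial_lg_i$ over a segment of length $\ell$ in the
$l$-th coordinate direction, lying in the domain of $g_i$, has norm
at most $c/\ell$.

Fix $i\ge1$ and put $v_l=u_l+\partial_lg_i$. These are the partial
derivatives of one of the maps $f_{w'}$, so
$(\|v_1\|,\|v_2\|)\in\Sigma$ almost everywhere. Write
$\langle h\rangle_E$ for the mean of $h$ over $E$. The set
$\Omega\cap R_i$ consists of horizontal segments of length $L$, and
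$\|v_1\|\le\|u_1\|+\eta$. So \eqref{E:UC} and \eqref{E:Eta} give
\begin{equation}\label{E:Hor}
\bigl\langle\|\partial_1g_i\|\bigr\rangle_{\Omega\cap R_i}
\le\frac\theta{2W}+B_1\Bigl(2\eta+\frac cL\Bigr)\le\frac\theta W.
\end{equation}
The set $\Omega\cap V_i$ consists of horizontal segments of length
$W$. Hence
\[\bigl\langle\alpha-\|v_1\|\bigr\rangle_{\Omega\cap V_i}
\le\bigl\langle\alpha-u_1^*(v_1)\bigr\rangle_{\Omega\cap V_i}
\le\eta+c/W.\]
By \eqref{E:Lex}, the mean of $(\|v_2\|-\|u_2\|)_+$ over this set is
at most $\eta+\tau+A(\eta+c/W)$. The same set consists of vertical
segments of length $L$, so \eqref{E:UC} gives
\begin{equation}\label{E:Ver}
\bigl\langle\|\partial_2g_i\|\bigr\rangle_{\Omega\cap V_i}
\le\frac\theta4+B_2\Bigl(2\eta+2\tau+2A\eta+\frac{2Ac}W+\frac cL\Bigr)
\le\theta.
\end{equation}

\noindent{\bf Recovering $M$.} Tile $\Omega$ by rectangles of width
$nW$ and height $n$. By \eqref{E:Hor} and \eqref{E:Ver}, one of
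them, $\Pi$, satisfies
\[\sum_{i=1}^n\Bigl(W\bigl\langle\|\partial_1g_i\|\bigr\rangle_{\Pi\cap R_i}
+\bigl\langle\|\partial_2g_i\|\bigr\rangle_{\Pi\cap V_i}\Bigr)
\le2n\theta.\]
By Fubini's theorem, for each $i$ there are a horizontal segment in
$R_i$ and a vertical segment in $V_i$, both crossing $\Pi$, along
each of which the variation of $g_i$ is at most $2n^2\theta$. Let
$y_i$ be the value of $g_i$ at their common point. Apply
\eqref{E:Cross} at the point where the $i$-th horizontal segment
meets the $j$-th vertical one. Since $4n^2\theta=\sigma/3$, we get
\[\tfrac23\|a_i-a_j\|\le\|y_i-y_j\|\le\bigl(C+\tfrac13\bigr)\|a_i-a_j\|.\]
So the map $a_i\mapsto y_i$ has distortion $\le2C$.
\end{proof}

\section{Sequences having doubling test-spaces}

We now return to arbitrary Banach spaces $Y$.

\begin{theorem}\label{T:Eucl} The following conditions on $\{X_m\}$
are equivalent.
\begin{itemize}
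\item[{\bf (a)}] Some doubling unweighted graph of maximum degree
$3$ is a test-space for $\{X_m\}$.
\item[{\bf (b)}] For some $K$ there is a set of $K$-doubling
test-spaces for $\{X_m\}$.
\item[{\bf (c)}] The Banach--Mazur distances between $X_m$ and
$\ell_2^{\dim X_m}$ are bounded.
\end{itemize}
\end{theorem}

The main step is the following embedding theorem. We write
$\ell_2(Z)$ for the $\ell_2$-sum of countably many copies of $Z$.

\begin{theorem}\label{T:Embed} For every $K$ there is $C(K)$ such
that, for every nonsuperreflexive Banach space $Z$, each finite
$K$-doubling metric space embeds with distortion $\le C(K)$ into a
finite-dimensional quotient of $\ell_2(Z)$.
\end{theorem}

\begin{corollary}\label{C:Type} Each $K$-doubling metric space
embeds with distortion $\le C(K)$ into a Banach space of type $2$,
and also into a Banach space of cotype $2$. The type and cotype
constants have an absolute bound.
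\end{corollary}

\begin{proof} James \cite{Jam78} constructed a nonreflexive space
$J$ of type $2$; see also \cite{PX87}. All quotients of $\ell_2(J)$
have type $2$ with a common constant. The space $J^*$ is also
nonreflexive. The dual of a quotient of $\ell_2(J^*)$ is a subspace
of $\ell_2(J^{**})$, which has type $2$. So all these quotients have
cotype $2$ with a common constant. Apply Theorem \ref{T:Embed} with
$Z=J$ and with $Z=J^*$. Since doubling spaces are separable, and
ultraproducts preserve the type and cotype inequalities, (F4)
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Eucl}] Clearly (a) implies
(b). Assume (b). By Corollary \ref{C:Type}, the test-spaces embed
uniformly into one space of type $2$, namely the $\ell_2$-sum of
the individual targets. Hence the $X_m$ embed uniformly into this
space, and their type $2$ constants are bounded. In the same way
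their cotype $2$ constants are bounded. Kwapie\'n's theorem
\cite{Kwa72} bounds the distance to a Euclidean space by the
product of these two constants, which gives (c).

Assume (c), and let $H$ be the graph of Theorem \ref{T:Super}. We
need only check that the $X_m$ embed uniformly into every $Y$ into
which $H$ embeds. Such a $Y$ is infinite-dimensional by part (b) of
that theorem, because finite-dimensional spaces are superreflexive.
So Dvoretzky's theorem applies.
\end{proof}

\begin{remark} Theorem \ref{T:Super}(b) does not extend to reflexive
spaces, even to those of nontrivial type. More generally, let $Z$
be any nonsuperreflexive space. We claim that every doubling
connected unweighted graph embeds into a reflexive space of
nontrivial type which is isomorphic to a quotient of a subspace of
$\ell_2(Z)$. Thus Theorem \ref{T:Super}(b) fails for
$X_m=\ell_1^m$ in every class which contains such quotients.

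Indeed, by Theorem \ref{T:Embed} and (F3), the graph embeds into an
$\ell_2$-sum $Y_Z$ of finite-dimensional quotients of $\ell_2(Z)$.
This is a reflexive quotient of $\ell_2(Z)$, and it has nontrivial
type if $Z$ does. If $Z$ has trivial type, it contains the spaces
$\ell_1^n$ uniformly. Then every $\ell_2$-sum of a sequence of
finite-dimensional spaces, in particular $Y_J$, is isomorphic to a
quotient of a subspace of $\ell_2(Z)$.
\end{remark}

We split the proof of Theorem \ref{T:Embed} into a linear part and
a metric part, connected by the following notion.

\begin{definition}\label{D:Tree} A {\it labelled tree of rank $N$}
is a finite rooted tree in which each nonroot node is either
{\it outer}, with a label $(i,j)$, $1\le i<j\le N$, or {\it inner},
with a label $j\in\{1,\dots,N\}$. We write $\widehat Q$ for the
parent of $Q$, and $\I$ for the set of inner nodes. The unit
vectors of $\R^N$ and $\R^{\I}$ are denoted by $e_j$ and $e_P$.

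For an outer node $Q$ with label $(i,j)$, let $A_Q:\R^N\to\R^N$
replace the coordinate $v_j$ by $v_i+\frac12v_j$ and keep the other
coordinates. For an inner node let $A_Q$ be the identity. Define
operators $U_Q:\R^N\to\R^{\I}$ by $U_{\rm root}=0$ and
\[U_Qv=\begin{cases}U_{\widehat Q}A_Qv&\text{if $Q$ is outer},\\
U_{\widehat Q}v+v_je_Q&\text{if $Q$ is inner with label $j$.}
\end{cases}\]
A norm on $\R^{\I}$ is {\it admissible} if
$\|U_Qv\|\le\|v\|_\infty$ for all $Q$ and $v$.
\end{definition}

Let $P$ be an inner node with label $j$. By induction,
\begin{equation}\label{E:U}
(U_Rv)_P=\begin{cases}(A_{Q_1}\cdots A_{Q_s}v)_j&
\text{if $P,Q_1,\dots,Q_s=R$ is a descending path},\\
0&\text{if $R$ is not a descendant of $P$.}\end{cases}
\end{equation}
Here each node counts as its own descendant, with $s=0$.

\begin{lemma}\label{L:Norm} Let $Z$ be nonsuperreflexive. For each
labelled tree of rank $N$ there is an admissible norm which makes
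$\R^{\I}$ a quotient of $\ell_2(Z)$ and satisfies
$\|\xi\|_\infty\le4^{N+1}\|\xi\|$.
\end{lemma}

\begin{lemma}\label{L:Cells} Let $D$ be a finite $K$-doubling
metric space, $K\in\mathbb N$, and let $N=80^{K^8}+1$. On a finite
probability space one can define a random labelled tree of rank $N$
and a random map $F:D\to\R^{\I}$ such that:
\begin{itemize}
\item[{\bf (a)}] In every outcome, $F$ is $11$-Lipschitz for every
admissible norm.
\item[{\bf (b)}] For all $x,y\in D$, the inequality
$\|F(x)-F(y)\|_\infty\ge d(x,y)/1500$ holds with probability at
least $1/(2K^7)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Embed}, assuming the two
lemmas] In each outcome of Lemma \ref{L:Cells}, give $\R^{\I}$ the
norm of Lemma \ref{L:Norm}. The $\ell_2$-sum of these finitely many
spaces, weighted by the probabilities, is a quotient of
$\ell_2(Z)$. The maps $F$ together embed $D$ into it with
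distortion at most $11\cdot1500\cdot4^{N+1}\sqrt{2K^7}$.
\end{proof}

\section{Proofs of Lemmas \ref{L:Norm} and \ref{L:Cells}}

The first proof uses James's triangular systems, which also
underlie the embeddings of trees in \cite{Bou86}. Namely
\cite{Jam72}, if $Z$ is nonsuperreflexive, then for every $n$ there
are $z_1,\dots,z_n$ in the unit ball of $Z$ and
$z_1^*,\dots,z_n^*$ in the unit ball of $Z^*$ such that
$z_a^*(z_b)=\frac12$ for $a\le b$ and $z_a^*(z_b)=0$ for $a>b$.

\begin{proof}[Proof of Lemma \ref{L:Norm}] First consider any finite
rooted forest. Number its nodes in depth-first order, so that the
descendants of each node form an interval $[a,b]$. Take a
triangular system of the same length $n$ and put $z_{n+1}^*=0$. The
functional $2(z_a^*-z_{b+1}^*)$ equals $1$ on $z_a,\dots,z_b$ and
vanishes on the other vectors of the system. Thus to the nodes $p$
of the forest we can assign vectors $z(p)$ of norm $\le1$ and
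functionals $z^*(p)$ of norm $\le4$ such that $z^*(p)(z(q))$ is $1$
if $q$ is a descendant of $p$, and $0$ otherwise.

Let $\mathbf B=\prod_{j=1}^N[-2^j,2^j]$, and let $E$ be the set of
its $2^N$ vertices. Each $A_Q$ maps $\mathbf B$ into itself, since
$2^i+2^{j-1}\le2^j$ for $i<j$. For each nonroot node $Q$ and each
$v\in E$ choose a random vertex $\tau_Q(v)\in E$ with mean $A_Qv$.
We make all these choices independently, on a finite probability
space $\Omega$.

In each outcome, form a forest on the pairs $(Q,v)$, $v\in E$, by
declaring $(\widehat Q,\tau_Q(v))$ to be the parent of $(Q,v)$.
Choose vectors and functionals for this forest as above. For an
inner node $P$ with label $j$ put
\[\zeta_P=\sum_{w\in E}w_j\,z^*(P,w),\qquad\text{so that}\quad
\|\zeta_P\|\le2^N\cdot2^N\cdot4=4^{N+1}.\]
If $P,Q_1,\dots,Q_s=R$ is a descending path, then
\[\zeta_P(z(R,v))=(\tau_{Q_1}\circ\dots\circ\tau_{Q_s}(v))_j.\]
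If $R$ is not a descendant of $P$, then $\zeta_P(z(R,v))=0$. By
independence and \eqref{E:U}, in both cases
$\mathbb E\,\zeta_P(z(R,v))=(U_Rv)_P$.

Define $T:L_2(\Omega;Z)\to\R^{\I}$ by
$(Th)_P=\mathbb E\,\zeta_P(h)$. Then
$\|Th\|_\infty\le4^{N+1}\|h\|$. For $v\in E$, the vector $U_Rv$ is
the image of the random vector $z(R,v)$, which has norm $\le1$. The
vectors $U_Rv$ span $\R^{\I}$, because
\begin{equation}\label{E:eP}
e_P=U_Pe_j-U_{\widehat P}e_j
\end{equation}
for an inner node $P$ with label $j$. So $T$ is onto. The quotient
norm is admissible since the convex hull of $E$ contains
$[-1,1]^N$. Finally, $L_2(\Omega;Z)$ is a quotient of $\ell_2(Z)$.
\end{proof}

The second proof uses bump functions at separated scales, as in
\cite{Ass83}, and random radii, as in the padded decompositions of
\cite{GKL03}. The difficulty is to prevent the slopes of bumps of
different scales from accumulating. For this we keep a list of $N$
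Lipschitz functions on each cell. When a new cell is created, two
of them almost agree on it up to a constant, and one is exchanged
for a new distance function. The cell is shaped so that the
exchange obeys an exact linear identity, and the large-scale terms
then telescope.

\begin{proof}[Proof of Lemma \ref{L:Cells}] We may assume that $D$
has at least two points. We write $B(z,r)$ for a closed ball in
$D$, and say that a set {\it cuts} $B$ if it contains some, but not
all, points of $B$.
\medskip

\noindent{\bf A pigeonhole statement.} Given $1$-Lipschitz functions
$\psi_1,\dots,\psi_N$ on $D$, a point $z$, and $r>0$, there are
$i<j$ such that
\begin{equation}\label{E:Pigeon}
|(\psi_j-\psi_i)(x)-(\psi_j-\psi_i)(z)|\le r/10
\quad\text{for all }x\in B(z,2r).
\end{equation}
Indeed, $B(z,2r)$ has an $r/40$-dense subset with at most $K^8$
points. Divide $[-2r,2r]$ into $80$ intervals of length $r/20$. Two
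of the functions $\psi_l-\psi_l(z)$ take values in the same
interval at each point of this subset. They satisfy
\eqref{E:Pigeon}.
\medskip

\noindent{\bf The construction.} Let $r_k=300^{-k}\diam D$ for
$0\le k\le k_0$, where $r_{k_0}$ is smaller than all nonzero
distances. Let $\mathcal N_k$ be a maximal subset of $D$ with
mutual distances $>r_k/10$. A ball of radius $4r_k$ contains at
most $K^7$ of its points. So greedy colouring divides
$\mathcal N_k$ into $K^7$ classes, possibly empty, within each of
which distances exceed $4r_k$. Put $m=300^{k_0}$.

Each node $Q$ of our tree will carry a subset of $D$, called its
{\it cell} and also denoted by $Q$, and an $N$-tuple $\psi^Q$ of
$1$-Lipschitz functions on $D$. Each nonroot node will also carry a
function $b_Q\ge0$ with $Q=\{b_Q>0\}$. We maintain the following
property:
\begin{equation}\label{E:Path}
\text{the nodes whose cells contain a given point form a path from
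the root.}
\end{equation}
The root has cell $D$, and its functions are zero. We add nodes of
levels $k=0,\dots,k_0$ in this order.

At level $k$ write $r=r_k$. Choose one of the classes of
$\mathcal N_k$ uniformly at random. Independently choose $t$
uniformly from
\[\{0.3r+0.1r\,l/m:\ l=1,\dots,m\}.\]
The choices at different levels are independent. A point $z$ of the
chosen class is {\it accepted} if no cell of level $<k$ cuts
$B(z,2r)$.

For an accepted $z$, let $R$ be the last node on the path
\eqref{E:Path} of $z$ before this level is added. Choose $i<j$
satisfying \eqref{E:Pigeon} for $\psi^R$, by a fixed rule which does
not involve $t$, and put
\[\varphi(x)=(\psi_j^R-\psi_i^R)(x)-(\psi_j^R-\psi_i^R)(z)
-\tfrac12d(x,z).\]
Add an outer child $Q$ of $R$ with label $(i,j)$, and an inner
child $P$ of $Q$ with label $j$. Both have level $k$ and centre
$z$. Let $\psi^Q=\psi^P$ be $\psi^R$ with its $j$-th function
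replaced by $d(\cdot,z)$, and define
\[b_Q=\begin{cases}(t+\varphi)_+&\text{on }B(z,2r),\\
0&\text{elsewhere},\end{cases}\qquad
b_P=(t-d(\cdot,z))_+.\]
By \eqref{E:Pigeon}, on $B(z,2r)$ we have
\[0.2r-\tfrac12d(x,z)\le t+\varphi(x)\le0.5r-\tfrac12d(x,z).\]
Therefore $P\subset Q\subset B(z,r)$, and both $b_P$ and $b_Q$ are
at most $r/2$. The function $b_P$ is $1$-Lipschitz. The function
$b_Q$ is $\frac52$-Lipschitz: this is clear on $B(z,2r)$, and a
point of $Q$ is farther than $r$ from every point outside that
ball.

The balls $B(z,2r)$ for different accepted $z$ are disjoint. An
earlier cell contains a point of $Q$ if and only if it contains
$z$. Hence $Q\subset R$, and \eqref{E:Path} is preserved.

When the tree is complete, put $y_Q=U_{\widehat Q}e_j$ for an outer
node with label $(i,j)$, and $y_Q=e_Q$ for an inner node. Define
\[F(x)=\sum_{Q\ne{\rm root}}b_Q(x)\,y_Q.\]

\noindent{\bf Proof of (a).} Fix an admissible norm. Then
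$\|y_Q\|\le1$ for outer nodes, and $\|y_Q\|\le2$ for inner nodes by
\eqref{E:eP}. Fix $x\ne y$ and put $d=d(x,y)$. Call a node of level
$k$ {\it large} if $r_k\ge d$, and {\it small} otherwise. The nodes
contributing to $F(x)-F(y)$ fall into three groups.

(1) {\it Small nodes.} At most four cells of each level contain $x$
or $y$. So the total contribution has norm at most
$\sum_{r_k<d}4r_k\le5d$.

(2) {\it Large nodes containing exactly one of $x,y$.} If there are
any, take one of the greatest level $k$, and let $z$ be its centre.
Then $x,y\in B(z,2r_k)$. No earlier cell cuts this ball, and cells
of level $k$ with other centres miss it. So this group has at most
two nodes, one outer and one inner. They contribute at most
$\frac52d+2d\le5d$.

(3) {\it Large nodes containing both $x$ and $y$.} Together with
the root they form a descending path, which ends at some node
$R_0$. Put $v^Q=\psi^Q(x)-\psi^Q(y)$, so that
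$\|v^Q\|_\infty\le d$. We claim that every nonroot node $Q$ on this
path satisfies
\begin{equation}\label{E:Tele}
(b_Q(x)-b_Q(y))\,y_Q=U_{\widehat Q}v^{\widehat Q}-U_Qv^Q.
\end{equation}
If $Q$ is outer with label $(i,j)$, then $v^Q$ and $v^{\widehat Q}$
differ only in the $j$-th coordinate, and
\[b_Q(x)-b_Q(y)=\varphi(x)-\varphi(y)
=v_j^{\widehat Q}-v_i^Q-\tfrac12v_j^Q.\]
Thus $(b_Q(x)-b_Q(y))e_j=v^{\widehat Q}-A_Qv^Q$, and we apply
$U_{\widehat Q}$. If $Q$ is inner with label $j$, then
$v^Q=v^{\widehat Q}$ and $b_Q(x)-b_Q(y)=-v_j^Q$, so \eqref{E:Tele}
is the definition of $U_Q$. Summing \eqref{E:Tele} along the path,
we find that this group contributes $-U_{R_0}v^{R_0}$, whose norm
is at most $d$.

Altogether $\|F(x)-F(y)\|\le11d$.
\medskip

\noindent{\bf Proof of (b).} We first show that a given
$z\in\mathcal N_k$ is accepted with probability at least
$1/(2K^7)$. Put $B=B(z,2r_k)$ and fix $l<k$. Condition on all
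choices at levels $<l$ and on the class chosen at level $l$. This
determines the accepted points of level $l$ and their functions
$\varphi$.

At most one accepted point $z'$ of level $l$ has
$B(z',r_l)\cap B\ne\emptyset$, and for this point
$B\subset B(z',2r_l)$. Its outer cell can cut $B$ only if $-t$ lies
between the minimum and the maximum of $\varphi$ on $B$, that is,
in an interval of length $\le10r_k$. Its inner cell can cut $B$
only if $t$ lies in an interval of length $\le4r_k$. So the
probability that a cell of level $l$ cuts $B$ is at most
\[\frac{14r_k}{0.1r_l}+\frac2m\le142\,\frac{r_k}{r_l}.\]
The sum over $l<k$ is at most $142/299<\frac12$. The class of $z$ is
chosen independently of the earlier levels, with probability
$K^{-7}$. This proves the claim.

Now let $x\ne y$, and let $k$ be the least index with
$r_k\le d(x,y)$. Then $r_k\ge d(x,y)/300$. Choose
$z\in\mathcal N_k$ with $d(x,z)\le r_k/10$. Suppose that $z$ is
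accepted, and let $P$ be its inner node. Then $b_P(x)\ge0.2r_k$,
while $y\notin P$ because $d(y,z)\ge0.9r_k$.

By \eqref{E:U}, all vectors $y_Q$ have nonnegative coordinates, and
$(y_Q)_P=0$ unless $Q$ is a descendant of $P$. The cells of these
descendants lie in $P$. Therefore
\[F(y)_P=0,\qquad F(x)_P\ge b_P(x)\ge d(x,y)/1500,\]
and (b) follows.
\end{proof}

\end{document}
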